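# One-way switching near heteroclinic networks in $\mathbb R^4$: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** A heteroclinic network is built from several heteroclinic cycles, and a nearby trajectory may pass from one of them to another. Groothuizen Dijkema, Kirk, and Postlethwaite showed that, near the three networks with four equilibria in $\mathbb R^4$, a trajectory never returns to a cycle it has left. It is therefore asymptotic to at most one cycle, as Brannath had conjectured. Their argument projects lowest-order return maps onto an interval. In this paper, we prove the theorem without return maps. One linear combination of the logarithms of three coordinates shows that a certain cycle cannot be both entered and left, and time reversal does the rest. The proof applies to the flow itself, and for $C^2$ vector fields it needs no condition on the eigenvalues beyond hyperbolicity.

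## 1. Introduction

Saddle equilibria joined in a loop by connecting orbits form a heteroclinic cycle. Such loops can persist under perturbation when the connections lie in invariant subspaces, as they do in symmetric systems and population models. When several cycles overlap in a network, a nearby trajectory has a choice of routes, and one can ask whether it must eventually settle on a single cycle. In large networks it need not [9].

For four equilibria in $\mathbb R^4$, the question concerns the Kirk–Silber, $\Delta$-clique, and tournament networks. Kirk and Silber [8] and Brannath [2] answered it for the first of these. Brannath also treated the other two under restrictions on the parameters, and conjectured that a general argument should exclude repeated switching. The stability of the cycles in a family of tournament networks was determined by Castro, Ferreira, and Labouriau [3].

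Groothuizen Dijkema, Kirk, and Postlethwaite [6] resolved the conjecture, assuming that the globally transverse eigenvalues are negative. For each network, they compose local and global maps into lowest-order return maps, pass to transition matrices, and project these to a piecewise-smooth interval map. They compute its branches and their limits at the break points, and conclude from the fact that the map is increasing. A separate argument relates it back to the return maps, for orbits that stay away from the break points.

In this paper, we give a direct proof of their theorem. We choose constants $p$ and $q$ so that
$$V=\log|x_3|-p\log|x_2|-q\log|x_4|$$
has zero growth rate at the two equilibria $\xi_1$ and $\xi_2$, which lie on every cycle. A table of signs with four rows then shows that, if trajectories can leave the cycle $\xi_1\to\xi_2\to\xi_4\to\xi_1$, none can enter it. This settles two of the networks, and the same statement in reversed time settles the third. The only analytic ingredient is a standard estimate at a hyperbolic equilibrium, which we prove. We do not truncate the flow, and we do not need the assumption on transverse eigenvalues.

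Two earlier ideas lie behind the argument. Linear combinations of logarithms of coordinates, with growth rates read from the eigenvalues, come from Hofbauer's method of average Lyapunov functions [7]. Excluding a short path through a common connection is the approach of Aguiar [1] and of Castro and Lohse [5, section 3], who show that one of the paths $3124$ and $4123$ is not realised; see also [4]. That suffices for the Kirk–Silber network, but it does not restrict switching between a cycle of length three and one of length four. Our additional step is to treat the paths $24123$ and $34124$ with the same function. On a cross-section between $\xi_1$ and $\xi_2$, the equation $V=0$ is, to lowest order, the switching curve of [6, 8].

Section 2 fixes the setting, and section 3 constructs $V$. The theorem is stated and proved in section 4. The rest is supplementary: section 5 treats vector fields that are only $C^1$, section 6 is a discussion, and Appendix A uses $V$ to classify the itineraries of the transition matrices considered in [6, Theorems 4.1 and 4.3].

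## 2. Preliminaries and definitions

In this section, we describe the networks and the coding of trajectories near them.

### 2.1. The three networks

Let $\dot x=f(x)$ be a system on $\mathbb R^4$ that leaves each coordinate hyperplane invariant. Except in section 5, $f$ is $C^2$. We can then write
$$\dot x_j=x_j\,g_j(x),\qquad j=1,\dots,4, \tag{2.1}$$
with each $g_j$ of class $C^1$. This includes Lotka–Volterra systems and the $\mathbb Z_2^4$-equivariant polynomial systems analysed in [6].

Let $\xi_i\ne0$ be a hyperbolic equilibrium on the $x_i$-axis, for $i=1,\dots,4$. A ***connection*** $\xi_i\to\xi_j$ is an orbit from $\xi_i$ to $\xi_j$ in the $(x_i,x_j)$-plane. By invariance, $x_i$ and $x_j$ are nonzero along it. In the notation of [6], the cycles are
$$\mathcal C_{[3]}:\ \xi_1\to\xi_2\to\xi_3\to\xi_1,\qquad \mathcal C_{[4]}:\ \xi_1\to\xi_2\to\xi_4\to\xi_1,$$
$$\mathcal C_{[34]}:\ \xi_1\to\xi_2\to\xi_3\to\xi_4\to\xi_1,$$
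and $\mathcal N$ is one of the following compact sets:

1. the *Kirk–Silber network* $\mathcal C_{[3]}\cup\mathcal C_{[4]}$;
2. the *$\Delta$-clique network* $\mathcal C_{[34]}\cup\mathcal C_{[4]}$;
3. the *tournament network* $\mathcal C_{[3]}\cup\mathcal C_{[34]}\cup\mathcal C_{[4]}$.

Put $a_{ij}=g_j(\xi_i)$. Then $a_{ii}=0$, and $a_{ij}$ is an eigenvalue of $Df(\xi_i)$ for $j\ne i$. A connection $\xi_i\to\xi_j$ forces $a_{ij}>0>a_{ji}$. If no connection of $\mathcal N$ joins $\xi_i$ and $\xi_j$, then $a_{ij}$ is called *globally transverse*, and we allow it either sign.

### 2.2. Itineraries and switching

On each connection $\xi_i\to\xi_j$, centre a small closed three-dimensional disc $H_{ij}$ that is transverse to the flow and meets $\mathcal N$ only at its centre. These cross-sections cut a thin neighbourhood of $\mathcal N$ into four regions, one around each equilibrium. A trajectory in this neighbourhood changes region only by crossing some $H_{ij}$, from the region of $\xi_i$ to that of $\xi_j$. A ***visit*** to $\xi_i$ is a passage through its region from one cross-section to the next. The ***itinerary*** of a trajectory is the sequence of indices of its regions.

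**Definition 2.1.** A trajectory segment ***realises*** the word $i_0i_1\dots i_m$ if it starts on $H_{i_0i_1}$, consists of visits to $\xi_{i_1},\dots,\xi_{i_{m-1}}$ in turn, and ends on $H_{i_{m-1}i_m}$. A word is ***followed*** if every neighbourhood of $\mathcal N$ contains a segment realising it.

A word that is not a path in $\mathcal N$ is not followed. Every cycle contains $\xi_1\to\xi_2$, so between consecutive crossings of $H_{12}$ a trajectory goes around exactly one cycle, with itinerary $231$, $2341$, or $241$. We call this a ***lap***.

**Definition 2.2.** A trajectory ***switches*** from $\mathcal C$ to $\mathcal C'\neq\mathcal C$ if it makes a lap around $\mathcal C$ and its next lap is around $\mathcal C'$. We then say that it *leaves* $\mathcal C$ and *enters* $\mathcal C'$.

## 3. Logarithmic coordinates near the network

In this section, we estimate the change in $X_j=\log|x_j|$ during a visit, and then define $V$. We write $\Delta$ for the change of a quantity along a segment.

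### 3.1. A single visit

**Lemma 3.1.** *There is a constant $K$ such that every visit $x(t)$, $0\le t\le T$, to $\xi_i$ that lies sufficiently close to $\mathcal N$ satisfies*
$$\int_0^T|x(t)-\xi_i|\,dt\le K.$$

*Proof.* Let $A=Df(\xi_i)$, and split $y=x-\xi_i$ into its stable and unstable components $y_s$ and $y_u$. Lyapunov's quadratic form
$$Q(y)=\int_{-\infty}^0|e^{tA}y_u|^2\,dt-\int_0^\infty|e^{tA}y_s|^2\,dt$$
has derivative $|y_u|^2+|y_s|^2\ge\frac12|y|^2$ along $\dot y=Ay$. Hence $\dot Q\ge\frac14|y|^2$ along (2.1) in a small open ball $B$ about $\xi_i$. Also $|Q|^{1/2}\le C|y|$ for some $C$. On a nonconstant segment in $B$, we can use $Q$ as the variable of integration:
$$\int|y|\,dt\le4\int\frac{dQ}{|y|}\le4C\int\frac{dQ}{|Q|^{1/2}}.$$
The last integral is uniformly bounded, because $Q$ is bounded on $B$.

Outside $B$, the part of $\mathcal N$ in the closed region of $\xi_i$ consists of finitely many compact arcs of connections. Each of their points reaches a cross-section, forwards or backwards, in less than some fixed time $L$. By transversality and continuous dependence, so does every sufficiently nearby point. A visit close to $\mathcal N$ therefore lies in $B$ for $L\le t\le T-L$. The remaining time is at most $2L$ and contributes a bounded amount. ∎

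Suppose that $x_j\neq0$. Since $\dot X_j=g_j(x)$ and $g_j$ is Lipschitz near $\mathcal N$, a visit to $\xi_i$ of duration $T_i$ gives
$$\Delta X_j=a_{ij}T_i+O(1). \tag{3.1}$$
The error is bounded uniformly over all visits close to $\mathcal N$.

### 3.2. The function $V$

In all three networks, $a_{12}$, $a_{23}$, and $a_{24}$ are positive. Define
$$V=X_3-pX_2-qX_4,\qquad q=\frac{a_{23}}{a_{24}}>0,\qquad p=\frac{a_{13}-qa_{14}}{a_{12}}. \tag{3.2}$$
The growth rate of $V$ at $\xi_i$ is $a_{i3}-pa_{i2}-qa_{i4}$. It vanishes at $\xi_1$ and $\xi_2$, and at $\xi_4$ it equals
$$r=a_{43}-pa_{42}.$$
Consider a segment made of one visit to each of $\xi_1$ and $\xi_2$, possibly preceded by a visit to $\xi_4$. By (3.1),
$$\Delta V=rT_4+O(1), \tag{3.3}$$
where $T_4=0$ if $\xi_4$ is not visited.

## 4. Analysis of itineraries

In this section, we prove the main theorem.

**Theorem 4.1.** *Let $\mathcal N$ be a Kirk–Silber, $\Delta$-clique, or tournament network of (2.1).*

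*(a) There are a neighbourhood $U$ of $\mathcal N$ and an ordering of the cycles of $\mathcal N$ such that every switch made within $U$ is from an earlier cycle to a later one. In particular, while a trajectory remains in $U$, it never returns to a cycle it has left. It switches at most once near the first two networks, and at most twice near the third.*

*(b) If $d(x(t),\mathcal N)\to0$ as $t\to\infty$, then the $\omega$-limit set of $x(t)$ is a single equilibrium or a single cycle. In the second case, all but finitely many laps are around that cycle.*

### 4.1. Entering and leaving $\mathcal C_{[4]}$

A trajectory that leaves $\mathcal C_{[4]}$ realises $24123$, and one that enters $\mathcal C_{[4]}$ realises $3124$ or $34124$. (The same words occur if the two circuits are based at any other common equilibrium, as the definition of switching in [6] allows.)

**Proposition 4.2.** *If $24123$ is followed, then neither $3124$ nor $34124$ is followed.*

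*Proof.* For any word in the table below that is followed, take a sequence of segments realising it in neighbourhoods that shrink to $\mathcal N$. Each word contains all four indices, so each coordinate is nonzero somewhere on the segment, and hence everywhere on it.

Endpoints on $H_{ij}$ converge to the centre of $H_{ij}$. At these endpoints, $X_i$ and $X_j$ stay bounded, while the other two logarithms tend to $-\infty$. This gives the limits in the table, and (3.3) gives its last column.

| Word | Start | End | $\Delta X_2$ | $\Delta X_3$ | $\Delta X_4$ | $\Delta V$ |
|---|---|---|---|---|---|---|
| $4123$ | $H_{41}$ | $H_{23}$ | $+\infty$ | $+\infty$ | $-\infty$ | $O(1)$ |
| $24123$ | $H_{24}$ | $H_{23}$ | $O(1)$ | $+\infty$ | $-\infty$ | $rT_4+O(1)$ |
| $3124$ | $H_{31}$ | $H_{24}$ | $+\infty$ | $-\infty$ | $+\infty$ | $O(1)$ |
| $34124$ | $H_{34}$ | $H_{24}$ | $+\infty$ | $-\infty$ | $O(1)$ | $rT_4+O(1)$ |

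We compare the last column with the identity $\Delta V=\Delta X_3-p\,\Delta X_2-q\,\Delta X_4$, in which $q>0$.

Suppose that $24123$ is followed. Then so is $4123$. In the first row, $\Delta V$ can be bounded only if $p>0$. In the second row, $\Delta V\to+\infty$, so $r>0$.

In either of the last two rows, $p>0$ now gives $\Delta V\to-\infty$, whereas $r>0$ shows that $\Delta V$ is bounded below. So neither word is followed. ∎

Choose a neighbourhood $U$ of $\mathcal N$ in which those of the three words that are not followed are not realised. Then

> $(\ast)$ either no trajectory leaves $\mathcal C_{[4]}$ within $U$, or no trajectory enters $\mathcal C_{[4]}$ within $U$.

### 4.2. The Kirk–Silber and $\Delta$-clique networks

Each of these networks has just one cycle besides $\mathcal C_{[4]}$. Put $\mathcal C_{[4]}$ first if it is never entered, and last otherwise. By $(\ast)$, this proves (a).

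### 4.3. The tournament network

Reverse time, and exchange the indices $1\leftrightarrow2$ and $3\leftrightarrow4$. The connections $12$ and $34$ keep their labels, while $23\leftrightarrow41$ and $24\leftrightarrow31$. We obtain another tournament network satisfying the assumptions of section 2.1, and its cycle $\mathcal C_{[4]}$ is the original $\mathcal C_{[3]}$ run backwards. After shrinking $U$, statement $(\ast)$ therefore holds for $\mathcal C_{[3]}$ as well.

Put each of $\mathcal C_{[3]}$ and $\mathcal C_{[4]}$ before $\mathcal C_{[34]}$ if it is never entered, and after $\mathcal C_{[34]}$ otherwise. Every switch starts at or before $\mathcal C_{[34]}$ and ends at or after it. This proves (a).

### 4.4. Limit sets

Suppose that $d(x(t),\mathcal N)\to0$. The trajectory eventually stays in $U$, and its $\omega$-limit set $\Omega$ is a nonempty, compact, connected, invariant subset of $\mathcal N$. The set $\Omega$ contains $\xi_i\to\xi_j$ exactly when the trajectory crosses $H_{ij}$ at arbitrarily late times.

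If $\Omega$ contains no connection, it is a single equilibrium. Otherwise the trajectory makes infinitely many laps, and by (a) all but finitely many are around one cycle $\mathcal C$. The connections in $\Omega$ are then exactly those of $\mathcal C$. Since $\Omega$ is closed and connected, $\Omega=\mathcal C$. This proves (b), and with it Theorem 4.1. ∎

**Remark 4.3.** The proof also gives the direction of switching. Write $e_{ij}=a_{ij}$ and $c_{ij}=-a_{ij}$; a globally transverse $c_{ij}$ is denoted $t_{ij}$ in [6]. Let $\tilde r$ be the value of $r$ for the reversed tournament network. Then
$$-\frac{r}{e_{41}}=\frac{c_{43}}{e_{41}}+\frac{c_{13}c_{42}}{e_{12}e_{41}}-\frac{c_{14}c_{42}e_{23}}{e_{12}e_{24}e_{41}}=\nu_4,$$
$$\frac{c_{13}c_{21}\,\tilde r}{e_{12}e_{23}e_{31}}=\frac{c_{14}}{e_{12}}-\frac{c_{13}e_{24}}{e_{12}e_{23}}-\frac{c_{13}c_{21}e_{34}}{e_{12}e_{23}e_{31}}=\mu_3$$
are the border-collision parameters of [6]. Suppose that $a_{43}<0$, as in that paper. Then $r\ge0$ implies $p>0$, which excludes the last two rows of the table. So $\mathcal C_{[4]}$ can be left only if $\nu_4<0$, and entered only if $\nu_4>0$. In the tournament network, the same holds for $\mathcal C_{[3]}$ and $\mu_3$.

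## 5. Generalisation to $C^1$ vector fields

The calculations of [6] are carried out for polynomial vector fields, which Theorem 4.1 covers at every parameter value. The preliminaries of that paper also allow $C^1$ vector fields. In this section, we show that our proof applies to these away from the border collisions.

**Theorem 5.1.** *Theorem 4.1 remains true when $f$ is only $C^1$, provided that $a_{43}<0$, $\nu_4\ne0$, and, for the tournament network, $\mu_3\ne0$.*

*Proof.* Only Proposition 4.2 needs attention, and we may assume $r\neq0$. Take a sequence of segments for one of the last three rows of the table. Their total duration $T=T_4+T_1+T_2$ tends to infinity, since $|\Delta X_3|\to\infty$.

The $g_j$ are continuous, and the second paragraph of the proof of Lemma 3.1 applies to arbitrarily small balls. Hence (3.1) holds with error $o(T)$, and
$$\Delta V=rT_4+o(T),\quad \Delta X_2=a_{42}T_4+a_{12}T_1+o(T),\quad \Delta X_4=a_{14}T_1+a_{24}T_2+o(T).$$
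Solving in turn for $T_4$, $T_1$, and $T_2$ gives $T=O(|\Delta V|+|\Delta X_2|+|\Delta X_4|)$.

In the second row, and in the last two if $p>0$, the unbounded terms of $\Delta X_3-p\,\Delta X_2-q\,\Delta X_4$ all have the same sign. In these cases $T=O(|\Delta V|)$, so
$$rT_4=(1+o(1))\,\Delta V.$$
If $24123$ is followed, this gives $r>0$, and hence $p=(r-a_{43})/|a_{42}|>0$. Either of the last two rows would then give $rT_4\to-\infty$, which is impossible. ∎

For vector fields that are only $C^1$, we make no claim at $\nu_4=0$ or $\mu_3=0$. At these values the interval map of [6] has a fixed point at a break point, and orbits converging to such a point are also excluded in [6, Appendix A].

## 6. Discussion

Theorem 4.1 comes from a restriction on two consecutive laps. For this reason, its proof needs no iteration of a map and no information about the stability of the cycles. It is also what allows time reversal, which would destroy any assumption of attraction.

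The number of equilibria enters through the table. Each of the three coordinates in $V$ is of order one at one end, at least, of each of the four words. The word alone therefore decides whether its logarithm rises, falls, or stays bounded. In a larger network, a relevant coordinate may be small at both ends of a word, and this information is lost.

## Appendix A. Itineraries of the transition matrices

This appendix is not needed for the theorems above. It shows that $V$ also classifies the orbits of the transition matrices of the Kirk–Silber and $\Delta$-clique networks, which is the subject of [6, Theorems 4.1 and 4.3]. As there, the globally transverse eigenvalues are negative and the calculations concern the lowest-order model. We assume $\nu_4\ne0$.

In this model, the error in (3.1) is dropped. During a visit to $\xi_i$, the point $X\in(-\infty,0]^4$ has $X_i=0$ and moves with velocity $(a_{i1},\dots,a_{i4})$ until another coordinate reaches $0$. At the start of a lap, $X_1=X_2=0$ and $V=X_3-qX_4$. The lap is around $\mathcal C_{[4]}$ if $V<0$, and around the other cycle if $V>0$. Let $V_n$ be the value of $V$ after $n$ laps. We discard the countably many rays of initial conditions on which some $V_n$ vanishes.

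### A.1. Cycles of length three

A lap around $\mathcal C_{[4]}$ has $T_4=c_{21}|X_4|/(e_{24}e_{41})$, and it multiplies $X_4$ by $\delta_4=c_{14}c_{21}c_{42}/(e_{12}e_{24}e_{41})$. By (3.3), $n$ such laps starting from $(X_3,X_4)$ give
$$V_n=V_0-\frac{c_{21}}{e_{24}}\,\nu_4\,|X_4|\,(1+\delta_4+\dots+\delta_4^{n-1}). \tag{A.1}$$
The ratio $V_0/|X_4|$ can take any negative value, so there are two cases.

* If $\nu_4>0$, no orbit leaves $\mathcal C_{[4]}$.
* If $\nu_4<0$, then for each $n\ge1$ an open cone of orbits leaves after exactly $n$ laps. When $\delta_4>1$, every orbit leaves. When $\delta_4<1$, an orbit leaves exactly if $e_{24}(1-\delta_4)|V_0|<c_{21}|\nu_4X_4|$.

Orbits that never switch approach the cycle if $\delta_4>1$, and move away from it if $\delta_4<1$. Exchanging the indices $3$ and $4$ gives the results for $\mathcal C_{[3]}$ in the Kirk–Silber network.

### A.2. The cycle of length four

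A lap around $\mathcal C_{[34]}$ acts on $(X_3,X_4)$ by a matrix $M=\begin{pmatrix}\alpha_1&\alpha_2\\ \alpha_3&\alpha_4\end{pmatrix}$, written out in [6, section 4.2]. It has $\alpha_2>0$, trace $\tau$, and determinant $\delta=c_{14}c_{21}c_{32}c_{43}/(e_{12}e_{23}e_{34}e_{41})>0$. By the Cayley–Hamilton theorem, the ratios $u_n=V_{n+1}/V_n$ satisfy
$$u_{n+1}=\tau-\delta/u_n$$
until one of them is negative, when the orbit leaves. This is a branch of the projected map of [6] in another coordinate.

If $\tau<2\sqrt\delta$, each step lowers $u_n$ by at least $2\sqrt\delta-\tau$. Otherwise the recursion has fixed points $0<\lambda^-\le\lambda^+$, the eigenvalues of $M$. Values $u_0>\lambda^-$ then converge to $\lambda^+$. Values $u_0<\lambda^-$ become negative, after a number of steps that increases through every integer as $u_0\uparrow\lambda^-$.

It remains to find the range of $u_0$, which is a fractional linear function of the initial direction in the cone $V_0>0$. On the edge $X_3=0$, it equals $u^*=\alpha_4-\alpha_2/q$. On the edge $V_0=0$, the visit to $\xi_3$ takes no time, so $V_1$ has the sign of $-\nu_4$ by (A.1). Thus $u_0$ ranges over $(u^*,\infty)$ if $\nu_4<0$, and over $(-\infty,u^*)$ if $\nu_4>0$. Moreover $u^*\neq\lambda^-$, since $(0,-1)$ is not an eigenvector of $M$.

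* If $\nu_4<0$, no orbit leaves $\mathcal C_{[34]}$. Indeed $r,p>0$, so $V=-pX_2>0$ on arrival at $\xi_4$, and $V$ does not decrease during the rest of the lap.
* If $\nu_4>0$, $\tau\ge2\sqrt\delta$, and $u^*>\lambda^-$, then the ray $u_0=\lambda^-$ separates orbits that stay from orbits that leave. The latter can make any positive number of laps before leaving.
* In all other cases, every orbit leaves, after a uniformly bounded number of laps.

Orbits with $u_0>\lambda^->0$ have asymptotic growth factor $\lambda^+$. They approach the cycle if $\lambda^+>1$, that is, if $\tau>\min\{2,1+\delta\}$, and move away from it if $\lambda^+<1$.

The inequality $u^*>\lambda^-$ takes the place of the conditions $\zeta_{34}<0$ and $\beta_{34}<0$ in [6, Theorem 4.3(a)(i)], which as printed are not sufficient for stability. For example, let $c_{43}=3$ and $e_{24}=4$, let the other contracting and expanding rates be $1$, and let the transverse rates tend to $0$. Then $M\to\begin{pmatrix}3&0\\-3&1\end{pmatrix}$, $\zeta_{34}\to-1$, and $\beta_{34}\to-6$, but the leading eigenvector $(2,-3)$ has entries of opposite sign. This does not affect the switching theorem of [6].

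## References

[1] M. A. D. Aguiar, *Is there switching for replicator dynamics and bimatrix games?*, Phys. D, 240 (2011), pp. 1475–1488.

[2] W. Brannath, *Heteroclinic networks on the tetrahedron*, Nonlinearity, 7 (1994), pp. 1367–1384.

[3] S. B. S. D. Castro, A. M. J. Ferreira, and I. S. Labouriau, *Stability of cycles and survival in a Jungle Game with four species*, arXiv:2306.09880.

[4] S. B. S. D. Castro and L. Garrido-da-Silva, *Finite switching near heteroclinic networks*, arXiv:2211.04202.

[5] S. B. S. D. Castro and A. Lohse, *Switching in heteroclinic networks*, SIAM J. Appl. Dyn. Syst., 15 (2016), pp. 1085–1103.

[6] D. C. Groothuizen Dijkema, V. Kirk, and C. M. Postlethwaite, *Analysis of dynamics near heteroclinic networks in $\mathbb R^4$ with a projected map*, arXiv:2410.21486 (2024).

[7] J. Hofbauer, *Heteroclinic cycles in ecological differential equations*, Tatra Mt. Math. Publ., 4 (1994), pp. 105–116.

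[8] V. Kirk and M. Silber, *A competition between heteroclinic cycles*, Nonlinearity, 7 (1994), pp. 1605–1621.

[9] C. M. Postlethwaite and J. H. P. Dawes, *Regular and irregular cycling near a heteroclinic network*, Nonlinearity, 18 (2005), pp. 1477–1509.
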